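\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[linktocpage=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\OB}{\mathcal{O}\mathbb{B}_{\mathrm{dR},\log}}
\DeclareMathOperator{\Hom}{Hom}

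\title{\'Etale homotopy groups need not be de Rham}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we decide whether the Galois representations carried by the higher
\'etale homotopy groups of a smooth variety are de Rham. In general they are not.
For the complement of six explicit lines in $\mathbb{P}^2_{\Q}$, every $p$-adic
character of $\mathrm{Gal}(\Q(\mu_{p^\infty})/\Q)$ is a quotient of $\pi_2$ and
occurs in the third cohomology of the geometric fundamental group. We also give a
smooth projective counterexample, and a singular pro-$p$ counterexample in which
the whole representation is finite dimensional. On the other hand, we prove a
de Rham comparison theorem for relative Malcev homotopy groups. It needs no
hypothesis on the reduction, applies to open rigid spaces, and gives a positive
answer when the fundamental group is finite.
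\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic fact of $p$-adic Hodge theory is that the cohomology of algebraic varieties
produces only very special Galois representations. Fontaine conjectured the
following theorem for smooth proper varieties, and Faltings proved it for all
smooth ones \cite{Fal}. For the general case see \cite{Bei}.

\begin{theorem}[Faltings, Beilinson, et al.]
\label{cohomology}
Let $X$ be a variety over a $p$-adic field $K$. Then
$H^n_{\mathrm{\acute{e}t}}(X_{\overline{K}},\Q_p)$ is a de Rham representation of $G_K$.
\end{theorem}

Scholze extended this to smooth proper rigid spaces \cite{Sch}. Complements of
normal crossing divisors in such spaces were treated by Li--Pan \cite{LP} and, with
coefficients, by Diao--Lan--Liu--Zhu \cite{DLLZ}.

The Galois group acts on the whole \'etale homotopy type, and much work has gone
into extending Theorem~\ref{cohomology} in this direction. For the unipotent
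fundamental group we mention Vologodsky \cite{Vol} and D\'eglise--Nizio{\l}
\cite{DN}. For the pro-algebraic fundamental group there is the following result.

\begin{theorem}[Petrov \cite{Pet}]
\label{petrov}
Let $X$ be a smooth geometrically connected variety over a $p$-adic field $K$, and
let $x\in X(K)$. Then every finite dimensional $G_K$-subrepresentation of the ring
of functions on the pro-algebraic completion of
$\pi_1^{\mathrm{\acute{e}t}}(X_{\overline{K}},\bar x)$ over $\overline{\Q}_p$ is de Rham.
\end{theorem}

This leaves the higher homotopy groups.

\begin{question}
\label{question}
Let $X$ be a smooth variety over a $p$-adic field $K$ and let $n\geq 2$. Is every
finite dimensional $p$-adic representation of $G_K$ which is a quotient of
$\pi_n^{\mathrm{\acute{e}t}}(X_{\overline{K}})$ de Rham?
\end{question}

The results known to us all point towards a positive answer. For varieties with
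good reduction and crystalline coefficients, Olsson \cite{Ols} and Pridham
\cite{Pri} compare the \'etale and crystalline relative Malcev homotopy types.
Under finiteness and goodness hypotheses, Pridham transfers this to the \'etale
homotopy groups. Recently Hu--Wang \cite{HW} showed that the homotopy groups
computed by their $\Q_p$-homotopy theory are successive extensions of de Rham
representations.

Our main theorem says that the answer is negative. It stays negative if we allow
successive extensions, and if we pass to coinvariants under the geometric
fundamental group $\Pi_X$, so that no base point is involved. We write $\pi_n(X)$
for the geometric \'etale homotopy groups and $\chi$ for the $p$-adic cyclotomic
character.

\begin{theorem}
\label{Main Theorem}
\leavevmode
\begin{enumerate}
\item Let $S\subset\mathbb{P}^2_{\Q}$ be the complement of the six lines
\[
T_0T_1T_2(T_0-T_1)(T_1-T_2)(T_0+T_2)=0,
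\]
and let $\Theta=\varprojlim_N\{w\in\overline{\Q} : w^N=-1\}$. For every prime $p$
there are $G_{\Q}$-equivariant isomorphisms
\[
\pi_2(S)_{\Pi_S}\cong\widehat{\Z}[\![\Theta]\!](3),\qquad
H^3(\Pi_S,\Z_p)\cong\cC(\Theta,\Z_p)(-3).
\]
For every continuous character $\eta\colon\Z_p^\times\to\Q_p^\times$, the character
$\eta\circ\chi$ is a quotient of $\pi_2(S)_{\Pi_S}$ and a subrepresentation of
$H^3(\Pi_S,\Q_p)$.
\item There is a smooth projective threefold $Y$ over $\Q$ with the following
properties for every prime $p$. The space $H^4(\Pi_Y,\Q_p)$ contains a character
which is not Hodge--Tate at $p$, and so does some finite dimensional quotient of
$\pi_3(Y)_{\Pi_Y}$.
\item For every odd prime $p$ there is a singular affine variety $M$ over
$\Q(\mu_p)$ whose geometric pro-$p$ fundamental group $\Gamma$ has the following
properties. The ring $H^*(\Gamma,\mathbb{F}_p)$ is finite. The representations
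$H^3(\Gamma,\Q_p)$ and $\pi_2^{(p)}(M)_\Gamma\otimes\Q_p$ are finite dimensional,
and neither is Hodge--Tate at $p$.
\end{enumerate}
\end{theorem}

Here $\pi_2^{(p)}$ refers to the pro-$p$ homotopy type. In (1), the character
$\eta\circ\chi$ is Hodge--Tate only when $\eta$ agrees with an integer power near
$1$. Part (3) shows that, for singular varieties at least, finite dimensionality
does not restore the de Rham property.

Our second theorem describes what survives.

\begin{theorem}
\label{Second Theorem}
Let $K$ be a $p$-adic field. Let $U$ be either a smooth variety over $K$ or the
complement of a normal crossing divisor in a smooth proper rigid space over $K$.
Assume that $U$ is geometrically connected, and let $x\in U(K)$ and $n\geq 2$.
\begin{enumerate}
\item Let $\LL$ be a $\Z_p$-local system on $U$ with reductive geometric monodromy
group $R$. If $U$ is not algebraic, assume that the stalk of $\LL$ at $x$ is
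de Rham. Then the $n$-th Malcev homotopy group of $U_{\overline{K}}$ relative to
$R$ is an inverse limit of de Rham representations of $G_K$.
\item If $\Pi_U$ is finite, then $\pi_n(U)\otimes_{\widehat{\Z}}\Q_p$ is a finite
dimensional de Rham representation of $G_K$.
\end{enumerate}
\end{theorem}

Unlike the results of \cite{Ols,Pri}, this assumes nothing about the reduction of
$U$, and for algebraic $U$ it assumes no $p$-adic Hodge theoretic property of
$\LL$. The proof follows the strategy of Olsson, with the period sheaves of
\cite{LP,DLLZ} in place of the crystalline ones. When $U$ is algebraic and $\LL$ is
trivial, the result can also be extracted from \cite{DN}. See also Petrov--Zavyalov
\cite{PZ} for the cohomology algebras of smooth proper rigid spaces.

The groups behind Theorem~\ref{Main Theorem} are well known. The topological
fundamental group of $S$ is Stallings's finitely presented group with infinitely
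generated third homology \cite{Sta}. That this group comes from a line arrangement
was observed by Matei and Suciu. The threefold $Y$ is an instance of the
construction of Dimca--Papadima--Suciu \cite{DPS}. Our contribution is the Galois
action on the infinitely generated part of the cohomology. We identify the
cohomology of the fundamental group with that of a Kummer tower, and we find in it
the continuous functions on a profinite fibre of the tower. For the thrice punctured
line, computations with such towers go back to Ihara and Deligne \cite{Iha,Del}.

The note is arranged as follows. Section~\ref{section 2} collects lemmas on homotopy
groups and Galois representations. In Section~\ref{section 3} we prove
Theorem~\ref{Second Theorem}, and the later sections do not depend on it. In
Section~\ref{section 4} we construct three varieties as fibres of maps to $\Gm$ or
to an elliptic curve, and we determine their fundamental groups. The cohomology of
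these groups is studied in Section~\ref{section 5}. In Section~\ref{section 6} we
construct $M$ and deduce Theorem~\ref{Main Theorem}.

We do not decide whether $\pi_n(X)\otimes\Q_p$ must be de Rham when it is finite
dimensional, $X$ is smooth and $\Pi_X$ is infinite.

\subsection*{Notations and Conventions}

A $p$-adic field is a complete discretely valued extension of $\Q_p$ whose residue
field is perfect. All base fields $k$ have characteristic $0$, and $G_k$ is the
absolute Galois group. Varieties may be reducible.

Let $X$ be geometrically connected over $k$. We write $H^n(X,\Lambda)$ for the
\'etale cohomology of $X_{\bar k}$. We write $\Pi_X$ and $\pi_n(X)$ for the
fundamental group and the higher homotopy groups of the profinite \'etale homotopy
type of $X_{\bar k}$ (see \cite{AM}). A superscript $(p)$ indicates the pro-$p$
homotopy type. For rigid spaces, $\bar k$ is replaced by its completion. A rational
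base point gives an action of $G_k$ on $\pi_n(X)$. The actions on the coinvariants
$\pi_n(X)_{\Pi_X}$ and on $H^n(\Pi_X,\Lambda)$ need no base point.

Cohomology of profinite groups and homomorphisms out of them are continuous. For a
profinite set $\Theta$, we write $\cC(\Theta,\Lambda)$ for the continuous functions
$\Theta\to\Lambda$. A finite dimensional $\Q_p$-representation $V$ is a
\emph{quotient} of a profinite $G_k$-module $P$ if there is a continuous equivariant
homomorphism $P\to V$ whose image spans $V$. Equivalently, $V^\vee$ embeds in
$\Hom(P,\Q_p)$.

We write $\langle\,\cdot\,\rangle\colon\Z_p^\times\to1+2p\Z_p$ for the projection.
For $s\in\Z_p$, the character $\langle\chi\rangle^s$ of the Galois group of a
$p$-adic field is Hodge--Tate if and only if $s\in\Z$.

\section{Preliminaries}
\label{section 2}

\subsection{The Hopf sequence}

\begin{lemma}
\label{Hopf}
Let $X$ be a geometrically connected variety over $k$ and let $n\geq2$. Suppose
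that for $1<i<n$, every class of degree $i$ with finite constant coefficients on a
finite \'etale cover of $X_{\bar k}$ dies on a further finite \'etale cover. Then
for $\Lambda=\Z/m$ or $\Q_p$ there is a $G_k$-equivariant exact sequence
\begin{multline*}
0\to H^n(\Pi_X,\Lambda)\to H^n(X,\Lambda)\to\Hom(\pi_n(X)_{\Pi_X},\Lambda)\\
\to H^{n+1}(\Pi_X,\Lambda)\to H^{n+1}(X,\Lambda).
\end{multline*}
Moreover $H^i(\Pi_X,\Z_p)=\varprojlim_r H^i(\Pi_X,\Z/p^r)$ for $i\leq n+1$. For
$n=2$, where the hypothesis is empty, the same holds for the pro-$p$ homotopy type
with $\Lambda=\Z/p^r$ or $\Q_p$.
\end{lemma}

\begin{proof}
Let $\widetilde X$ be the universal cover of the homotopy type. Its cohomology with
finite coefficients is the colimit of that of the finite covers, so it vanishes in
degrees $0<i<n$. By the Hurewicz theorem \cite{AM} we have
$H^n(\widetilde X,\Z/m)=\Hom(\pi_n(X),\Z/m)$. For $\Lambda=\Z/m$ the sequence now
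comes from the Hochschild--Serre spectral sequence, on which the arithmetic
fundamental group acts. The same spectral sequence shows that $H^i(\Pi_X,\Z/m)$ is
finite for $i\leq n$. Hence the $\varprojlim^1$ terms which could obstruct the
passage to $\Z_p$ come from systems of finite groups, and they vanish. The pro-$p$
case is identical.
\end{proof}

\subsection{Homotopy groups of algebras}

By a \emph{derived algebra} over a field $F$ of characteristic $0$ we mean a
commutative algebra object in the derived $\infty$-category of $F$. It can be
represented by a commutative differential graded algebra. If $A\to F$ is an augmented
derived algebra, then $H^*(F\otimes^L_AF)$ is an augmented graded algebra, and we
let $\pi^n(A)$ be the part of degree $n-1$ of its space of indecomposables. This
construction is functorial and commutes with extension of the field. If $H^0(A)=F$
and $H^{<0}(A)=0$, then $\pi^n(A)$ is the space of generators of degree $n$ of the
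minimal model of $A$.

The next lemma is the $p$-adic form of Sullivan's theorem \cite{Sul}; compare
\cite{Pri,HW}.

\begin{lemma}
\label{Sullivan}
Let $T$ be a pointed simply connected profinite space such that each
$H^i(T,\mathbb{F}_p)$ is finite. Put $A(T)=(R\varprojlim_r C^*(T,\Z/p^r))[1/p]$.
Then $\pi_n(T)\otimes_{\widehat\Z}\Z_p$ is finitely generated, and
$\pi^n(A(T))\cong\Hom(\pi_n(T),\Q_p)$ naturally in $T$.
\end{lemma}

\begin{proof}
We may replace $T$ by its pro-$p$ completion. The Hurewicz theorem and the Serre
spectral sequence show by induction that the groups $\pi_n=\pi_n(T)$ are finitely
generated $\Z_p$-modules. The spaces $K(\Z_p,n)$ and $K(\Z,n)$ have the same
cohomology modulo $p^r$. So $A(K(\pi_n,n))$ is free on $\Hom(\pi_n,\Q_p)$, placed in
degree $n$.

Consider the principal fibrations $T_n\to T_{n-1}\to K(\pi_n,n+1)$ of the Postnikov
tower. The base is simply connected and all three spaces have finite type. Hence the
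Eilenberg--Moore theorem holds modulo $p^r$ and passes to the limit. It says that
$A(T_n)$ is obtained from $A(T_{n-1})$ by adjoining generators $\Hom(\pi_n,\Q_p)$ in
degree $n$. By induction the earlier generators have degree less than $n$, so the
resulting model is minimal. Thus restriction to the fibre $K(\pi_n,n)$ identifies
$\pi^n(A(T_n))$ with $\Hom(\pi_n,\Q_p)$. Finally $A(T_n)\to A(T)$ is bijective on
$H^{\leq n}$ and injective on $H^{n+1}$, so it is bijective on $\pi^n$.
\end{proof}

\subsection{Galois representations}

\begin{lemma}
\label{admissible}
Let $K$ be a $p$-adic field and let $V$ be a $\Q_p$-vector space on which the
abstract group $G_K$ acts linearly. Suppose that there are a $K$-vector space $D$
and a $G_K$-equivariant $\BdR$-linear isomorphism
$V\otimes_{\Q_p}\BdR\cong D\otimes_K\BdR$. Then $V$ is a filtered union of finite
dimensional continuous de Rham representations.
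\end{lemma}

\begin{proof}
For a finite dimensional $D_0\subset D$, put $V_0=V\cap(D_0\otimes\BdR)$. These
subspaces are $G_K$-stable and exhaust $V$. The space $V_0\otimes\BdR$ is a
$G_K$-stable subspace of $D_0\otimes\BdR\cong\BdR^d$. So $\dim V_0\leq d$. The
reduced echelon basis of $V_0\otimes\BdR$ is unique, hence fixed by $G_K$. Therefore
$V_0$ is $\BdR$-admissible. Finally $V_0$ lies in $(\mathrm{Fil}^{-j}\BdR)^d$ for
some $j$. This is a Hausdorff topological $\Q_p$-vector space with a continuous
action of $G_K$, so the action on $V_0$ is continuous.
\end{proof}

\begin{lemma}
\label{characters}
Let $\Theta$ be a profinite $G_k$-set and let $\kappa\colon\Theta\to\Z_p(e)$ be a
continuous equivariant map which is not identically zero. Then $\cC(\Theta,\Q_p)$
contains the character $(\eta\circ\chi)^{-e}$ for every continuous character
$\eta\colon\Z_p^\times\to\Q_p^\times$.
\end{lemma}

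\begin{proof}
Choose $\theta_0$ with $\kappa(\theta_0)\neq0$. The set of $\theta$ for which
$\kappa(\theta)/\kappa(\theta_0)\in\Z_p^\times$ is open, closed and $G_k$-stable.
Define $\psi(\theta)=\eta(\kappa(\theta)/\kappa(\theta_0))$ on this set and
$\psi=0$ elsewhere. Then $\psi(\sigma^{-1}\theta)=\eta(\chi(\sigma))^{-e}\psi(\theta)$.
\end{proof}

\section{The Malcev homotopy groups}
\label{section 3}

In this section $K$, $U$, $x$ and $\LL$ are as in Theorem~\ref{Second Theorem}(1).
We write $U=X\setminus D$, where $X$ is a smooth proper rigid space and $D$ is a
normal crossing divisor. If $U$ is algebraic, we get $(X,D)$ from Hironaka's theorem
by analytification. This changes neither the finite \'etale covers nor the
cohomology of finite local systems \cite{Lut,Hub}.

\subsection{The period sheaves}

We recall what we need from \cite{DLLZ0,DLLZ}. Restriction to $U$ is an equivalence
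from $\Z_p$-local systems on the Kummer \'etale site of $(X,D)$ to those on $U$, and
it preserves cohomology \cite[Theorem 4.6.1, Corollary 6.3.4]{DLLZ0}. The geometric
cohomology of an $\mathbb{F}_p$-local system is finite \cite[Theorem 6.2.1]{DLLZ0}.

Let $\mu$ be the projection from the pro-Kummer \'etale site of $X$ to the analytic
site. The former contains the quasi-compact and quasi-separated object
$X_{\overline K}$, on which $G_K$ acts. It carries a sheaf of rings $\OB$ with an
integrable logarithmic connection, which is a derivation. Over $X_{\overline K}$ this
is a sheaf of $\BdR$-algebras and the connection is $\BdR$-linear. For a
$\Z_p$-local system $\mathbb{M}$ on $U$, let $\widehat{\mathbb{M}}$ be the associated
pro-Kummer \'etale sheaf with $p$ inverted. Put
\begin{align*}
\mathcal{E}(\mathbb{M})&=\widehat{\mathbb{M}}\otimes\OB\otimes_{\cO_X}\Omega^\bullet_X(\log D),\\
\mathcal{D}(\mathbb{M})&=\mu_*(\widehat{\mathbb{M}}\otimes\OB)\otimes_{\cO_X}\Omega^\bullet_X(\log D).
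\end{align*}
There are natural maps of complexes
\begin{equation}
\label{zigzag}
\widehat{\mathbb{M}}\longrightarrow\mathcal{E}(\mathbb{M})\longleftarrow\mu^{-1}\mathcal{D}(\mathbb{M}).
\end{equation}

\begin{theorem}[Li--Pan, Diao--Lan--Liu--Zhu]
\label{log comparison}
If $\mathbb{M}$ is de Rham on $U$, then \eqref{zigzag} induces quasi-isomorphisms
\[
R\Gamma(X_{\overline K},\widehat{\mathbb{M}})\otimes_{\Q_p}\BdR
\longrightarrow R\Gamma(X_{\overline K},\mathcal{E}(\mathbb{M}))
\longleftarrow R\Gamma(X,\mathcal{D}(\mathbb{M}))\otimes_K\BdR.
\]
\end{theorem}

This is \cite[Theorem 3.2.7]{DLLZ}, in the form in which it is proved in
\cite[Section 3.6]{DLLZ}. For constant coefficients it is also proved, on the
Faltings site, in \cite[Section 7]{LP}.

\subsection{Proof of the Comparison}

The point $x$ gives a decomposition $\pi_1(U,\bar x)=\Pi_U\rtimes G_K$. Let $\rho$ be
the representation of this group on $V=\LL_{\bar x}[1/p]$, so that $R$ is the
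Zariski closure of $\rho(\Pi_U)$. We let $\gamma\sigma\in\Pi_U\rtimes G_K$ act on $R$
by
\[
r\longmapsto\rho(\gamma)\rho(\sigma)\,r\,\rho(\sigma)^{-1}.
\]
The ring $\cO(R)$ is a union of finite dimensional continuous representations for
this action. Each of them has a stable lattice, by compactness. We thus get a sheaf
of algebras $\OO=\varinjlim_i\widehat{\OO}_i$, where the $\OO_i$ are $\Z_p$-local
systems on $U$. Note that $G_K$ fixes $1\in R$.

\begin{definition}
Let $A=R\Gamma(X_{\overline K},\OO)$. This is a derived $\Q_p$-algebra with an action
of $G_K$, and $H^0(A)=\Q_p$. We augment it by restricting to $\bar x$ and evaluating
at $1\in R$. For $n\geq2$, the \emph{$n$-th Malcev homotopy group relative to $R$} is
the dual of $\pi^n(A)$.
\end{definition}

This is the usual definition, see \cite{Ols,Pri}. For trivial $\LL$ it gives the
homotopy groups of the algebra $R\Gamma(U_{\overline K},\Q_p)$.

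\begin{theorem}
\label{Malcev comparison}
Put $A_{\dR}=R\Gamma(X,\varinjlim_i\mathcal{D}(\OO_i))$. This is an augmented derived
$K$-algebra, and for every $n$ there is a $G_K$-equivariant isomorphism
\[
\pi^n(A)\otimes_{\Q_p}\BdR\cong\pi^n(A_{\dR})\otimes_K\BdR.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1}: each $\OO_i$ is de Rham.

By the rigidity theorem of Liu--Zhu \cite[Theorem 3.9]{LZ}, a local system on the
connected space $U$ is de Rham as soon as its stalk at $x$ is. The stalk of $\OO_i$
spans a finite dimensional subspace of $\cO(R)$, on which $G_K$ acts by conjugation.
If $V$ is de Rham, so is this subspace, since it is a subquotient of a sum of
representations $V^{\otimes a}\otimes(V^\vee)^{\otimes b}$. If $U$ is algebraic, we
use instead that $\cO(R)$ embeds equivariantly in the ring of functions on the
pro-algebraic completion of $\Pi_U$, and we apply Theorem~\ref{petrov}.

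\textbf{Step 2}: comparison of algebras.

The three functors in \eqref{zigzag} are lax symmetric monoidal, because $\OB$ is a
sheaf of rings and its connection is a derivation. The two maps respect these
structures. (The functor $\mathcal{D}$ need not commute with tensor products, but we
do not use this.) Hence the colimit of \eqref{zigzag} over $\mathbb{M}=\OO_i$ is a
diagram of sheaves of commutative differential graded algebras. Derived global
sections are lax symmetric monoidal. On $X$ and $X_{\overline K}$ they also commute
with filtered colimits of uniformly bounded below complexes. So
Theorem~\ref{log comparison} gives $G_K$-equivariant equivalences of derived
$\BdR$-algebras
\begin{equation}
\label{algebras}
A\otimes_{\Q_p}\BdR\longrightarrow
R\Gamma(X_{\overline K},\varinjlim_i\mathcal{E}(\OO_i))
\longleftarrow A_{\dR}\otimes_K\BdR.
\end{equation}
Here $G_K$ acts trivially on $A_{\dR}$, since the right hand map comes from sections
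over $X$.

\textbf{Step 3}: augmentations.

The diagram \eqref{zigzag} is functorial for the inclusion of $x$ in $X$. On this
point there are no forms of positive degree, and the diagram of sections is
\[
\cO(R)\longrightarrow\cO(R)\otimes\BdR\longleftarrow(\cO(R)\otimes\BdR)^{G_K}.
\]
Evaluation at $1$ maps it equivariantly to $\Q_p\to\BdR\leftarrow K$. This defines
the augmentation of $A_{\dR}$ and makes \eqref{algebras} a diagram of augmented
algebras. We now apply $\pi^n$, which commutes with extension of the field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Second Theorem}]
Part (1) follows from Theorem~\ref{Malcev comparison} and Lemma~\ref{admissible}.

For (2), let $\LL$ be the permutation representation of $\Pi_U\rtimes G_K$ on the
finite set $(\Pi_U\rtimes G_K)/G_K$. Its stalk at $x$ has finite image, so it is
de Rham. We have $R=\Pi_U$. The algebra $A$ is $A(T)$, where $T$ is the profinite
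homotopy type of the universal cover of $U_{\overline K}$, pointed by the lift of
$\bar x$ corresponding to $1\in R$. The space $T$ is simply connected, its
cohomology modulo $p$ is finite in each degree, and $\pi_n(T)=\pi_n(U)$. By
Lemma~\ref{Sullivan}, the space $\pi_n(U)\otimes\Q_p$ is finite dimensional and dual
to $\pi^n(A)$. So (2) follows from (1).
\end{proof}

\section{The fundamental group of a fibre}
\label{section 4}

We now turn to the counterexamples. Each comes from a morphism $f\colon Z\to B$ over
a number field $k$, where $B$ is a one-dimensional algebraic group, and from a
torsion point $c\in B(k)$. We put $F=f^{-1}(c)$, and we fix an embedding
$\bar k\subset\C$.

\begin{example}
\label{examples}
We consider three cases.
\begin{enumerate}
\item[(a)] Let $k=\Q$, $B=\Gm$ and $c=-1$. Let $Z=(\Gm\setminus\{1\})^3$ and
$f=x_1x_2x_3$. The substitution $(x_1,x_2,x_3)=(T_0/T_1,\,T_1/T_2,\,-T_2/T_0)$
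identifies $F$ with the surface $S$.
\item[(b)] Let $p$ be odd, $k=\Q(\mu_p)$, $B=\Gm$, and let $c$ be a primitive $p$-th
root of unity. Let
\[
W=\{(x,u)\in\Gm^2 : (x-1)(u-1)=0\},\qquad Z=W^3,\qquad f=x_1x_2x_3.
\]
\item[(c)] Let $k=\Q$, let $B$ be the elliptic curve $y^2=x^3-x$, and let $c=(0,0)$,
a point of order $2$. Choose $\lambda\in\Q$ such that the points $\pm P$ of $B$ with
$x=\lambda$ satisfy $8P\neq0$. This excludes finitely many $\lambda$. Let
$g\colon C\to B$ be the double cover obtained by adjoining $\sqrt{x-\lambda}$. It is
branched exactly at $\pm P$, so $C$ has genus $2$. Let $Z=C^4$ and
\[
f(z_1,z_2,z_3,z_4)=g(z_1)-g(z_2)+g(z_3)-g(z_4).
\]
This map has finitely many critical points. They are nondegenerate, and their values
lie in $\{0,\pm2P,\pm4P\}$. So $Y\coloneqq F$ is a smooth projective threefold.
\end{enumerate}
In cases (a) and (b) we write $q\colon Z\to\Gm^3$ for the map $(x_1,x_2,x_3)$.
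\end{example}

The following theorem is the main result of this section. Case (c) is contained in
\cite[Theorem C]{DPS}, and we use the same method in all three cases.

\begin{theorem}
\label{fibre}
In each case $F$ is geometrically connected, and the sequence
\[
1\to\pi_1(F(\C))\to\pi_1(Z(\C))\xrightarrow{f_*}\pi_1(B(\C))\to1
\]
is exact.
\end{theorem}

We first describe $f$ near its special fibres. Until the end of the proof of the
theorem, we identify varieties with their spaces of complex points.

\begin{lemma}
\label{local}
There is a finite set $\Sigma\subset B\setminus\{c\}$ such that $f$ is a locally
trivial fibration over $B\setminus\Sigma$. If $\Delta$ is a small closed disc around
a point of $\Sigma$ and $F'$ is the fibre over a point of $\partial\Delta$, then
$F'\to f^{-1}(\Delta)$ induces an equivalence of fundamental groupoids.
\end{lemma}

\begin{proof}
We show that $f^{-1}(\Delta)$ deformation retracts onto the union of $F'$ and
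finitely many disjoint local pieces $Z_{\mathrm{loc}}$. We also show that
$Z_{\mathrm{loc}}$ and $F_{\mathrm{loc}}=F'\cap Z_{\mathrm{loc}}$ are connected and
that $\pi_1(F_{\mathrm{loc}})\to\pi_1(Z_{\mathrm{loc}})$ is bijective. The second
assertion then follows from van Kampen's theorem.

In case (c), let $\Sigma$ be the set of critical values. By Picard--Lefschetz
theory there is one local piece for each critical point. It is contractible, and
$F_{\mathrm{loc}}$ has the homotopy type of a $3$-sphere.

In cases (a) and (b), let $\Sigma=\{1\}$. Write
$(x_1,x_2,x_3)=(T_0/T_1,T_1/T_2,tT_2/T_0)$. This embeds $\Gm^3$ in
$\mathbb{P}^2\times\Gm$ and turns $f$ into the projection $t$. We stratify
$\mathbb{P}^2\times\Gm$ by the family of six lines
\[
T_0T_1T_2(T_0-T_1)(T_1-T_2)(T_0-tT_2)=0.
\]
For $t\neq1$ these lines have three triple points, at the coordinate vertices, and
otherwise only double points. The only change at $t=1$ is that the last three lines
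become concurrent at $[1:1:1]$. So $t$ is a proper map, and it is a stratified
submersion away from the point $x_1=x_2=x_3=1$. Near this point we use the
coordinates $v_i=\log x_i$, and we put
\[
\Omega=\{v : \|v\|\leq\epsilon,\ |v_1+v_2+v_3|\leq\delta\},\qquad0<\delta\ll\epsilon\ll1.
\]
By Thom's isotopy lemma, the stratified family is locally trivial over $t\neq1$, and
it is trivial over $\Delta=\{|\log t|\leq\delta\}$ outside the ball $\|v\|<\epsilon$.
A trivialization which preserves the strata induces one of $Z$. Indeed, in case (a)
the space $Z$ is the open stratum, and in case (b) we keep the coordinates $u_i$
fixed. Hence there is a single local piece $Z_{\mathrm{loc}}=q^{-1}(\Omega)$.

In case (a), radial scaling shows that $Z_{\mathrm{loc}}\to\{v_1v_2v_3\neq0\}$ is a
homotopy equivalence. After rescaling, $F_{\mathrm{loc}}$ is the complement of three
lines in general position in a large ball of $\C^2$. Both fundamental groups are
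free abelian on the three meridians.

In case (b), project to the coordinates $u\in(\C^\times)^3$. On both
$Z_{\mathrm{loc}}$ and $F_{\mathrm{loc}}$ this map is proper and semialgebraic with
convex fibres, so it is a homotopy equivalence onto its image. The image of
$Z_{\mathrm{loc}}$ is $(\C^\times)^3$. On $F_{\mathrm{loc}}$ any two of the $v_i$ can
vanish, but not all three. So its image is the union of the three subtori
$\{u_i=1\}$. Up to homotopy this is the $2$-skeleton of the $3$-torus, which has the
same fundamental group as the torus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fibre}]
The map $f_*$ is surjective. In case (c) this holds because the ramified double
cover $g$ does not factor through a nontrivial unramified one. Let
$\widetilde Z\to\C$ be the base change of $f$ to the universal cover of $B$. Then
$\widetilde Z$ is connected and $\pi_1(\widetilde Z)=\ker f_*$.

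Exhaust $\C$ by large discs whose boundaries avoid the preimage of $\Sigma$. Each of
them retracts onto the union of small discs around the finitely many points of that
preimage which it contains, together with disjoint arcs joining these discs to a
fixed lift of $c$. By Lemma~\ref{local} the retraction lifts to $\widetilde Z$. The
same lemma and van Kampen's theorem now show that $F\to\widetilde Z$ induces an
equivalence of fundamental groupoids.
\end{proof}

\begin{lemma}
\label{generators}
In cases (a) and (b), write $\pi_1(Z(\C))$ as the product of three free groups
$\langle\alpha_i,\beta_i\rangle$. Here $\alpha_i$ is a loop around $x_i=0$, and
$\beta_i$ is a loop around $x_i=1$ in case (a) and around $u_i=0$ in case (b). Then
$H=\ker f_*$ is generated by the $\beta_i$ and the $\alpha_i\alpha_j^{-1}$.
Conjugation by $\pi_1(Z(\C))$ is trivial on $H^{\mathrm{ab}}$.
\end{lemma}

\begin{proof}
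Let $H'\subset H$ be the subgroup generated by these elements. The element
$\alpha_l$ commutes with all of them except $\beta_l$. On $\beta_l$, conjugation by
$\alpha_l^{\pm1}$ agrees with conjugation by $(\alpha_l\alpha_j^{-1})^{\pm1}\in H'$
for any $j\neq l$. So $H'$ is normal and conjugation is trivial on its
abelianization. The quotient by $H'$ is generated by $\alpha_1$, whence $H'=H$.
\end{proof}

\section{The Kummer towers}
\label{section 5}

To treat the three cases together, we write the group law of $B$ multiplicatively
and adopt the following convention. In cases (a) and (c), the index $N$ runs through
all positive integers ordered by divisibility, $\Lambda=\Z/m$ is arbitrary, and
$\Pi=\Pi_F$. In case (b), both $N$ and $m$ are powers of $p$, and $\Pi=\Pi_F^{(p)}$.
Put
\begin{gather*}
Z_N=\{(z,w)\in Z\times B : f(z)=c\,w^N\},\\
\Theta_N=\{w\in B(\bar k) : c\,w^N=1\},\qquad\Theta=\varprojlim_N\Theta_N.
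\end{gather*}
The $Z_N$ form a tower of finite \'etale covers of $Z$, defined over $k$. The fibre
$F$ embeds in the tower as the locus $w=1$. In case (a), the set $\Theta$ is the one
in Theorem~\ref{Main Theorem}.

\begin{proposition}
\label{tower}
The group $\Pi$ is a closed subgroup of $\Pi_Z$ (of $\Pi_Z^{(p)}$ in case (b)).
There is a $G_k$-equivariant isomorphism
$H^n(\Pi,\Lambda)\cong\varinjlim_NH^n(Z_N,\Lambda)$, compatible with the maps of both
sides to $H^n(F,\Lambda)$.
\end{proposition}

\begin{proof}
In a finitely generated group $H$, the characteristic subgroups of finite index are
cofinal among those of finite index. So the profinite completion of $H\rtimes\Z$ is
$\widehat H\rtimes\widehat\Z$. If $\Z$ acts trivially on $H^{\mathrm{ab}}/p$, then
likewise the pro-$p$ completion is $H^{(p)}\rtimes\Z_p$. Indeed, the automorphisms of
$H^{(p)}$ which are trivial on the Frattini quotient form a pro-$p$ group.

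We apply this to Theorem~\ref{fibre}, once in case (a) and twice in case (c). In
case (b) we apply the pro-$p$ version, using Lemma~\ref{generators}. We find that
$\Pi$ is the kernel of $f_*$ on the completed fundamental groups. Thus $\Pi$ is the
intersection of the open subgroups which correspond to the connected covers $Z_N$,
and its cohomology is the colimit of theirs.

The space $Z(\C)$ is homotopy equivalent to a product of graphs or of closed surfaces
of genus $2$. So it is aspherical. Its fundamental group is good in the sense of
Serre, and in case (b) it is also $p$-good. Hence these open subgroups have the same
cohomology with coefficients in $\Lambda$ as the $Z_N$. All the identifications are
equivariant, because the maps $F\to Z_N$ are defined over $k$.
\end{proof}

\subsection{The affine cases}

\begin{theorem}
\label{affine cohomology}
In cases (a) and (b), the map $H^n(\Pi,\Lambda)\to H^n(F,\Lambda)$ is bijective for
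$n\leq2$. We have $H^n(\Pi,\Lambda)=0$ for $n\geq4$, and there is a $G_k$-equivariant
isomorphism
\[
H^3(\Pi,\Lambda)\cong\cC(\Theta,\Lambda)(-3),
\]
functorial in $\Lambda$. In case (b) it is given by restriction to the subvarieties
$\{x_1=x_2=x_3=1\}=\Theta_N\times\Gm^3$ of the $Z_N$.
\end{theorem}

\begin{proof}
Let $D_N=\{(x,w)\in\Gm^3\times\Gm : x_1x_2x_3=cw^N\}$, and let $q_N\colon Z_N\to D_N$
be the \'etale base change of $q$. For $I\subset\{1,2,3\}$, let $D_{N,I}\subset D_N$
be the locus where $x_i=1$ for all $i\in I$.

The map $q$ is a product of three maps to $\Gm$. For each of them, the direct images
of $\Lambda$ are $\Lambda$ in degree $0$ and the skyscraper $\Lambda(-1)$ at $1$ in
degree $1$, and they vanish in higher degrees. By the K\"unneth formula, the Leray
spectral sequence of $q_N$ reads
\[
E_2^{a,b}=\bigoplus_{|I|=b}H^a(D_{N,I},\Lambda)(-b)\Longrightarrow H^{a+b}(Z_N,\Lambda).
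\]
The hypersurface $w=1$ is transverse to the $D_{N,I}$ with $|I|\leq2$, and it misses
$D_{N,\{1,2,3\}}$ because $c\neq1$. So there is a similar spectral sequence for $F$,
with $D_{N,I}$ replaced by $D_{N,I}\cap\{w=1\}$. Restriction to $F$ is a map of
spectral sequences. We pass to the colimit over $N$ and use
Proposition~\ref{tower}.

Suppose that $|I|\leq2$. Eliminating one $x_j$ with $j\notin I$ gives
$D_{N,I}\cong\Gm^{2-|I|}\times\Gm$, where the last coordinate is $w$. The transition
maps raise $w$ to a power and fix the other coordinates. They therefore kill $H^1$ of
the last factor in the colimit, and
\[
\varinjlim_NH^a(D_{N,I},\Lambda)=H^a(\Gm^{2-|I|},\Lambda)=H^a(D_{N,I}\cap\{w=1\},\Lambda).
\]
Hence the rows $b\leq2$ of the colimit spectral sequence agree with those for $F$,
and they are concentrated in total degree at most $2$.

For $I=\{1,2,3\}$, the scheme $D_{N,I}$ is finite with geometric points $\Theta_N$.
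So the only remaining term is $E_2^{0,3}=\cC(\Theta,\Lambda)(-3)$. No differential
enters it because $a=0$. No differential leaves it because there is no term of total
degree $4$. The theorem follows, and its last assertion describes the edge map.
\end{proof}

\subsection{The projective case}

In this subsection we are in case (c), so that $F=Y$.

\begin{proposition}
\label{cycles}
There are $G_{\Q}$-equivariant maps
\[
\cC(\Theta,\Lambda)\xrightarrow{\ \alpha\ }H^4(\Pi_Y,\Lambda)(2)\xrightarrow{\ \beta\ }\cC(\Theta,\Lambda),
\]
functorial in $\Lambda$, whose composite is multiplication by $16$.
\end{proposition}

\begin{proof}
Let $\Delta\subset C\times C$ be the diagonal, and let $\Delta'$ be the graph of the
involution of $C$ over $B$. Then $\Delta\cdot\Delta=-2$ and $\Delta\cdot\Delta'=2$.
Consider the following cycles on $Z=(C\times C)\times(C\times C)$:
\[
\mathfrak{z}=(\Delta-\Delta')\times(\Delta-\Delta'),\qquad\mathfrak{d}=\Delta\times\Delta.
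\]
Both are defined over $\Q$ and supported in the fibre $Z^0$ of $f$ over the origin.
We have $\mathfrak{z}\cdot\mathfrak{d}=(-4)^2=16$.

Over $\overline\Q$, the preimage of $Z^0$ in $Z_N$ is the disjoint union
$Z^0\times\Theta_N$. Let $\mathfrak{z}_w$ and $\mathfrak{d}_w$ be the copies of the
two cycles which correspond to $w\in\Theta_N$. For $\psi\colon\Theta_N\to\Lambda$ and
$\xi\in H^4(Z_N,\Lambda(2))$, put
\[
\alpha_N(\psi)=\sum_{w\in\Theta_N}\psi(w)\,\mathrm{cl}(\mathfrak{z}_w),\qquad
\beta_N(\xi)(w)=\deg(\xi|_{\mathfrak{d}_w}).
\]
These maps are equivariant. Along a transition map $Z_{N'}\to Z_N$, the cycle
$\mathfrak{z}_w$ pulls back to the sum of the $\mathfrak{z}_{w'}$ with $w'$ above
$w$, and each such $\mathfrak{d}_{w'}$ maps isomorphically to $\mathfrak{d}_w$. So
both maps pass to the colimit of Proposition~\ref{tower}.

For $w_1\neq w_2$ the cycles $\mathfrak{z}_{w_1}$ and $\mathfrak{d}_{w_2}$ are
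disjoint. The sum of all the $\mathfrak{z}_w$ is the pullback of $\mathfrak{z}$. The
projection formula then gives
$\mathfrak{z}_w\cdot\mathfrak{d}_w=\mathfrak{z}\cdot\mathfrak{d}$. Thus
$\beta_N\alpha_N=16$.
\end{proof}

\begin{lemma}
\label{2-connected}
The variety $Y$ satisfies the hypothesis of Lemma~\ref{Hopf} with $n=3$.
\end{lemma}

\begin{proof}
We work over $\overline\Q$. By Proposition~\ref{tower}, the group $\Pi_Y$ is a closed
subgroup of $\Pi_Z$. So every connected finite \'etale cover of $Y$ is dominated by a
component of $Y'=Y\times_ZZ'$ for some finite \'etale cover $Z'\to Z$. It suffices to
kill the classes in $H^2(Y',\Lambda)$.

The map $f'\colon Z'\to B$ is proper of relative dimension $3$, and its critical
points are nondegenerate. Its vanishing cycles therefore sit in degree $3$, and
$R^bf'_*\Lambda$ is locally constant for $b\leq2$. In the tower of covers
$w\mapsto cw^N$ of $B$, these sheaves become constant and their higher cohomology
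dies. The Leray spectral sequence gives
\[
\varinjlim_NH^2(Z'\times_ZZ_N,\Lambda)=H^2(Y',\Lambda).
\]
So every class in $H^2(Y',\Lambda)$ extends to a finite \'etale cover of $Z$. The
extension dies on a further finite \'etale cover, because $Z=C^4$ is an \'etale
$K(\pi,1)$.
\end{proof}

\section{Counterexamples}
\label{section 6}

\subsection{The mapping torus}

In this subsection we are in case (b). The aim is to cut the space
$\cC(\Theta,\Q_p)$ down to a single line, using an endomorphism of $F$. Put $a=1+p$
and $b=1+2p$. The finite endomorphism $(x_i,u_i)\mapsto(x_i^a,u_i^b)$ of $Z$ preserves
$F$, because $c^a=c$. Let $\varphi$ be its restriction to $F$, and define
\[
M=\operatorname{Spec}\,\{h\in\cO(F)[t] : h(1)=\varphi^*h(0)\}.
\]
Thus $M$ is obtained from $F\times\mathbb{A}^1$ by pinching along the finite map
$(\mathrm{id},\varphi)\colon F\times\{0,1\}\to F$. It is a geometrically connected
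affine variety over $k$, and $M(\C)$ is homotopy equivalent to the mapping torus of
$\varphi$. Let $\Gamma=\Pi_M^{(p)}$.

The element $a$ generates $1+p\Z_p$ topologically. So there is a unique $s\in\Z_p$
with $a^s=b^{-3}$. Since $a$ and $b$ are coprime integers greater than $1$, we have
$s\notin\Z$. Note that $\chi$ maps $G_k$ onto $1+p\Z_p$.

\begin{proposition}
\label{torus}
The ring $H^*(\Gamma,\mathbb{F}_p)$ is finite, and the representation
$H^3(\Gamma,\Q_p)$ surjects onto the character $\chi^{-s-3}$.
\end{proposition}

\begin{proof}
The group $\pi_1(M(\C))$ is generated by $H=\pi_1(F(\C))$ and an element $\tau$,
subject to the relations $\tau^{-1}h\tau=\varphi_*(h)$ for $h\in H$. Up to conjugation
in $\pi_1(Z(\C))$, the map $\varphi_*$ is given by $\alpha_i\mapsto\alpha_i^a$ and
$\beta_i\mapsto\beta_i^b$. By Lemma~\ref{generators} it is the identity on
$H^{\mathrm{ab}}/p$. So it induces an automorphism of $\Pi=H^{(p)}$ which is trivial
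on the Frattini quotient. It follows that $\Gamma=\Pi\rtimes\Z_p$. For
$\Lambda=\Z/p^r$ we get exact sequences
\[
0\to H^{n-1}(\Pi,\Lambda)/(\varphi^*-1)\to H^n(\Gamma,\Lambda)\to H^n(\Pi,\Lambda)^{\varphi^*=1}\to0.
\]
The surjection is induced by the $k$-morphism $F\times\{0\}\to M$, so it is
$G_k$-equivariant.

By Theorem~\ref{affine cohomology}, the group $H^n(\Pi,\Lambda)$ is finite for
$n\leq2$ and zero for $n\geq4$. It remains to compute $\varphi^*$ in degree $3$. We
lift $\varphi$ to $Z_N$ by $w\mapsto w^a$. On $\Theta_N\times\Gm^3$ the lift is
$(w,u)\mapsto(w^a,u^b)$. Hence $\varphi^*$ acts on $\cC(\Theta,\Lambda)(-3)$ by
\[
(\varphi^*\psi)(\theta)=b^3\,\psi(\theta^a).
\]

The elements of $\Theta$ are the compatible systems of $p$-power roots of $c^{-1}$,
and $1+p\Z_p$ acts simply transitively on them by exponentiation. Fix
$\theta_0\in\Theta$, and identify $\Z_p$ with $\Theta$ by $j\mapsto\theta_0^{a^j}$.
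The Pontryagin dual of $\cC(\Theta,\Lambda)$ is then $\Lambda[\![T]\!]$, and the dual
of $\varphi^*-1$ is multiplication by $b^3(1+T)-1$. This map is injective with
cokernel $\Lambda$. So $\varphi^*-1$ is surjective, and its kernel is free of rank
one. The kernel is spanned by the reduction of the function
\[
\psi_s(\theta_0^{\,e})=e^s\qquad(e\in1+p\Z_p).
\]

Thus the groups $H^n(\Gamma,\Lambda)$ are finite, and they vanish for $n\geq4$.
Passing to the limit over $r$ gives a surjection
$H^3(\Gamma,\Z_p)\to\Z_p\psi_s(-3)$. An element $\sigma\in G_k$ acts on $\Theta$ by
$\theta\mapsto\theta^{\chi(\sigma)}$, so it multiplies $\psi_s$ by
$\chi(\sigma)^{-s}$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{Main Theorem}]
(1) We use case (a). Since $S$ is an affine surface, $H^3(S,\Z/m)=0$. By
Theorem~\ref{affine cohomology}, the map $H^2(\Pi_S,\Z/m)\to H^2(S,\Z/m)$ is
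bijective. So Lemma~\ref{Hopf} and Theorem~\ref{affine cohomology} give
\[
\Hom(\pi_2(S)_{\Pi_S},\Z/m)\cong H^3(\Pi_S,\Z/m)\cong\cC(\Theta,\Z/m)(-3),
\]
compatibly in $m$. The first isomorphism of the theorem follows by Pontryagin
duality, and the second by taking the limit over $m=p^r$.

The map
\[
\kappa\colon\Theta\to\Z_p(1),\qquad(w_N)_N\mapsto(w_{p^r}^2)_r
\]
is continuous and equivariant. As $\Theta$ is a torsor under $\widehat\Z(1)$, the
image of $\kappa$ is a coset of $2\Z_p(1)$. In particular $\kappa$ is not identically
zero. By Lemma~\ref{characters}, the space $\cC(\Theta,\Q_p)$ contains every character
$\eta\circ\chi$. The set of these characters is stable under Tate twists and under
inversion. This proves (1).

(2) We use case (c), and we return to additive notation on $B$. Since $2c=0$, the rule
$(w_N)_N\mapsto(2w_{p^r})_r$ defines an equivariant map $\Theta\to T_pB$. Its image is
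a coset of $2T_pB$, hence open. The curve $B$ has an automorphism $[i]$ of order $4$,
which commutes with $G_{\Q}$ up to sign and does not act on $T_pB$ as a scalar. Let
$e_p$ be the Weil pairing. Then $v\mapsto e_p(v,[i]v)$ is a nonzero quadratic form on
$T_pB$, and its square is an equivariant map $T_pB\to\Z_p(2)$. This map does not
vanish identically on any nonempty open set. So Lemma~\ref{characters} applies to
$\Theta$ with $e=2$.

By Lemma~\ref{2-connected} we may use Lemma~\ref{Hopf} with $n=3$. In particular
$H^4(\Pi_Y,\Z_p)=\varprojlim_rH^4(\Pi_Y,\Z/p^r)$. So Proposition~\ref{cycles} embeds
$\cC(\Theta,\Q_p)(-2)$ in $H^4(\Pi_Y,\Q_p)$. Choose $s'\in\Z_p$ with $2s'\notin\Z$,
and take $\eta=\langle\,\cdot\,\rangle^{s'}$. We obtain a line
$L\subset H^4(\Pi_Y,\Q_p)$ with character $\chi^{-2}\langle\chi\rangle^{-2s'}$, which
is not Hodge--Tate at $p$.

Now consider the exact sequence
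\[
H^3(Y,\Q_p)\to\Hom(\pi_3(Y)_{\Pi_Y},\Q_p)\to H^4(\Pi_Y,\Q_p)\to H^4(Y,\Q_p).
\]
By Theorem~\ref{cohomology}, the line $L$ maps to zero in $H^4(Y,\Q_p)$. So its
preimage $L'$ in the second term is a finite dimensional representation which
surjects onto $L$. The dual of $L'$ is a quotient of $\pi_3(Y)_{\Pi_Y}$, and it
contains $L^\vee$.

(3) Let $M$ be the variety constructed above. By Proposition~\ref{torus}, the ring
$H^*(\Gamma,\mathbb{F}_p)$ is finite. Hence $H^3(\Gamma,\Q_p)$ is finite dimensional.
It has the quotient $\chi^{-s-3}$, which is not Hodge--Tate at $p$ because
$s\notin\Z$. The pro-$p$ case of Lemma~\ref{Hopf} gives an exact sequence
\[
H^2(M,\Q_p)\to\Hom(\pi_2^{(p)}(M)_\Gamma,\Q_p)\to H^3(\Gamma,\Q_p)\to H^3(M,\Q_p).
\]
The same sequence modulo $p$ shows that $\pi_2^{(p)}(M)_\Gamma$ is a finitely
generated $\Z_p$-module. By Theorem~\ref{cohomology}, the character $\chi^{-s-3}$ is
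not a Jordan--H\"older factor of $H^3(M,\Q_p)$. It is therefore a Jordan--H\"older
factor of the second term. So $\pi_2^{(p)}(M)_\Gamma\otimes\Q_p$ is not Hodge--Tate
at $p$.
\end{proof}

\end{document}
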